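\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Main Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Mod{\mathit{Mod}}
\newcommand\I{\mathcal{I}}
\newcommand\M{\mathcal{M}}
\newcommand\G{\mathcal{G}}
\newcommand\U{\mathcal{U}}
\newcommand\uu{\mathfrak{u}}
\newcommand\mm{\mathfrak{m}}
\newcommand\tV{\widetilde{V}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
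\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\title{Optimal ranges for extensions of Morita's homomorphisms to the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day extended Morita's homomorphism $\tilde\tau_k$ to a crossed homomorphism on the mapping class group of a genus $g$ surface, and asked for the best possible range.
We construct an extension without denominators: its range is a lattice containing $H_3(\Gamma_k;\Z)$ as a direct summand of corank $O(g^{2k-1})$.
A second extension has denominator dividing $(2k-2)(2k-1)$ and corank $O(g^{2k-2})$.
For $k\geq3$ we prove that both orders of growth are optimal.
The least corank of any equivariant extension is asymptotic to $(2g)^{2k-2}/(2(k-1)^2)$.
\end{abstract}

\section{Introduction}\label{se:intro}

Let $\Sigma$ be a compact connected oriented surface of genus $g\geq 3$ with one boundary component, and let $\Mod$ be its mapping class group relative to the boundary.
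It acts on the free group $\pi=\pi_1(\Sigma,*)$, where $*\in\partial\Sigma$, and fixes the boundary class $\ell$.
Write $\pi=\gamma_1\supset\gamma_2\supset\cdots$ for the lower central series, and put $H=\pi/\gamma_2$ and $\Gamma_k=\pi/\gamma_k$.
The \emph{$k$th Torelli group} $\I(k)$ consists of the mapping classes that act trivially on $\Gamma_k$.

Choose a bar chain $C\in C_2(\pi)$ with $\partial C=-[\ell]$.
For $\phi\in\Mod$, the cycle $\phi C-C$ bounds a chain $D_\phi\in C_3(\pi)$.
When $\phi\in\I(k)$, this chain projects to a cycle of $\Gamma_k$.
Taking its class defines the \emph{$k$th Morita homomorphism}
\[\tilde\tau_k\colon\I(k)\to A:=H_3(\Gamma_k;\Z).\]
It is $\Mod$--equivariant and refines the $k$th Johnson homomorphism \cite{MoritaDuke}.

Let $K$ be $\Z$, $\R$ or $\C$.
An \emph{extension of $\tilde\tau_k$ over $K$} consists of
\begin{itemize}
\item a $K[\Mod]$--module $V$, free of finite rank over $K$, that contains $A\otimes K$ as a submodule, and
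\item a map $\epsilon\colon\Mod\to V$ that agrees with $\tilde\tau_k$ on $\I(k)$ and is a crossed homomorphism: $\epsilon(\phi\psi)=\epsilon(\phi)+\phi\,\epsilon(\psi)$.
\end{itemize}
Its \emph{excess} is $\rank V-\rank A$.
If $K=\Z$, its \emph{denominator} is the least $N\geq1$ such that $V\cap(A\otimes\Q)\subset\frac1NA$.
Thus the denominator is $1$ exactly when $A$ is a direct summand of the abelian group $V$.

For $k=2$, Morita \cite{MoritaInv} found an extension with range $\frac12\Lambda^3H$, which has excess $0$ and denominator $2$.
Day \cite{Day07} found an extension over $\R$ for every $k$.
Its range is $C_3(\mathfrak g_k)/B_3(\mathfrak g_k)$, where $\mathfrak g_k$ is the Mal'cev Lie algebra of $\Gamma_k$.
In his final remarks he asked for the best possible range, and singled out two problems: to control the denominators, and to shrink the range to $H_3(\mathfrak g_k)$.
Later Day \cite{Day13} and Massuyeau \cite{MasPtolemy} obtained extensions over $\Z$, by showing that suitable extensions take values in lattices of Lie algebra chains.
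Massuyeau also gave an extension with range $C_3(\Gamma_k)/B_3(\Gamma_k)$, which has infinite rank.
For $k=2$, Kawazumi's cocycle with range $H^*\otimes H^{\otimes2}$ has denominator $1$ \cite{Kawazumi}.

Our first theorem removes the denominators for all $k$.

\begin{maintheorem}\label{mt:upper}
Fix $k\geq2$.
\begin{enumerate}
\item There is an extension of $\tilde\tau_k$ over $\Z$ with denominator $1$ and excess at most $4(k-1)(2g)^{2k-1}$.
\item There is an extension of $\tilde\tau_k$ over $\Z$ with denominator dividing $(2k-2)(2k-1)$ and excess at most $4(k-1)(2g)^{2k-2}$.
\end{enumerate}
In both cases $\I(k)$ acts trivially on the range.
\end{maintheorem}

The first extension is given by an explicit formula in Fox derivatives, and it can be reduced modulo any integer without losing any part of $A$.
Our second theorem shows that neither exponent can be lowered.

\begin{maintheorem}\label{mt:lower}
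Fix $k\geq3$. The following hold for all sufficiently large $g$.
\begin{enumerate}
\item Every extension of $\tilde\tau_k$ over $\Z$, $\R$ or $\C$ has excess at least
\[\frac{2g(2g-2)(2g-4)\cdots(2g-4k+6)}{2(k-1)^2}.\]
\item Every extension of $\tilde\tau_k$ over $\Z$ with odd denominator has excess at least $2^{2k-1}\binom{g}{2k-1}$.
\end{enumerate}
\end{maintheorem}

The excess of Day's extension is $\dim B_2(\mathfrak g_k)\leq\dim\Lambda^2\mathfrak g_k$.
By Witt's formula, $\dim\mathfrak g_k=(2g)^{k-1}/(k-1)+O(g^{k-2})$.
Comparing with the two theorems gives the following.

\begin{maincorollary}\label{mc}
Fix $k\geq3$ and let $g\to\infty$.
The least excess of an extension of $\tilde\tau_k$ over $\R$ is
\[\frac{(2g)^{2k-2}}{2(k-1)^2}\bigl(1+O(1/g)\bigr).\]
The least excess of an extension over $\Z$ with denominator $1$ lies between two positive constant multiples of $g^{2k-1}$.
\end{maincorollary}

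\begin{remark}
So for $k\geq3$ and large $g$, the range cannot be shrunk to $H_3(\mathfrak g_k)$, and Day's excess is optimal to leading order.
On the other hand, every extension over $\Z$ that lies inside Day's range has even denominator.
Thus Main Theorem~\ref{mt:upper}(1) cannot be reached by refining the lattices of \cite{Day13,MasPtolemy}.
\end{remark}

\begin{remark}
The inclusion of $A$ in $V$ is required to be equivariant, as in \cite{Day07,Day13,MasPtolemy}.
The lower bounds use this, through Lemma~\ref{le:trivial}.
\end{remark}

Section~\ref{se:prelim} collects facts about nilpotent truncations and trees.
Section~\ref{se:construction} proves Main Theorem~\ref{mt:upper}.
Section~\ref{se:small} studies extensions of small excess, and Section~\ref{se:lower} proves Main Theorem~\ref{mt:lower}.

\section{Preliminaries about nilpotent truncations}\label{se:prelim}

From now on we write
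\[n=k-1,\qquad m=2n+1,\qquad \Gamma=\Gamma_k,\qquad \M_j=\I(j+1).\]
So $\M_1$ is the Torelli group and $\tilde\tau=\tilde\tau_k$ is defined on $\M_n$.
The groups $L_j=\gamma_j/\gamma_{j+1}$ form the free Lie ring on $H$, which we regard as a subset of the tensor algebra.

\subsection{The relation module}

Let $I\subset\Z\pi$ and $J\subset\Z\Gamma$ be the augmentation ideals.
Put
\[R=\gamma_{n+1}/[\gamma_{n+1},\gamma_{n+1}],\qquad E=\Z\Gamma\otimes_{\Z\pi}I.\]
The $\Gamma$--module $E$ is free on the elements $x-1$, where $x$ runs over a basis of $\pi$.
There is an exact sequence of $\Gamma$--modules \cite[II.5]{Brown}
\begin{equation}\label{eq:magnus}
0\to R\to E\to J\to0,
\end{equation}
whose first map is $r\mapsto r-1$.
We filter $J$ by its powers, $E$ by $E^j=J^{j-1}E$, and $R$ by the images $R^j$ of $\gamma_j\cap\gamma_{n+1}$.
Note that $JR^j=R^{j+1}$ for $j>n$, and that $R/R^{m+1}=\gamma_{n+1}/\gamma_{m+1}$.

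\begin{lemma}\label{le:graded}
For $j\leq m$, the sequence $0\to R^j/R^{j+1}\to E^j/E^{j+1}\to J^j/J^{j+1}\to0$ is an exact sequence of finitely generated free abelian groups.
\end{lemma}

\begin{proof}
Let $U$ be the enveloping algebra of the Lie ring $L/L_{>n}$.
The natural surjection $U\to\bigoplus_jJ^j/J^{j+1}$ is a rational isomorphism \cite{Quillen}.
It is an isomorphism because $U$ is torsion-free, by the Poincar\'e--Birkhoff--Witt theorem.
Our sequence is therefore the degree $j$ part of
\[0\to L_{>n}/[L_{>n},L_{>n}]\to U\otimes H\to U_{>0}\to0.\]
This is the Lie analogue of \eqref{eq:magnus}. It is exact over every field, hence over $\Z$.
\end{proof}

Let $D_j$ be the kernel of the surjective bracket map $H\otimes L_{j+1}\to L_{j+2}$.
We use the following result from \cite[\S5]{IO}.

\begin{theorem}[Igusa--Orr]\label{th:IO}
The group $A$ is free abelian of rank $\sum_{j=n}^{2n-1}\rank D_j$.
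\end{theorem}

\subsection{Trees and Johnson homomorphisms}

The group $D_j$ consists of the cyclically invariant elements of $H\otimes L_{j+1}\subset H^{\otimes(j+2)}$.
For homogeneous Lie elements $p,q$ of total degree $j+2$, let $\langle p,q\rangle\in D_j$ be the sum of the cyclic rotations of the tensor $pq$.
Then
\[\langle p,q\rangle=\langle q,p\rangle,\qquad\langle[p,q],r\rangle=\langle p,[q,r]\rangle.\]
If $p$ and $q$ are Lie monomials, we call $\langle p,q\rangle$ a \emph{tree} of degree $j$.
It is pictured as a trivalent tree with $j+2$ leaves labelled by elements of $H$.
Trees span $D_j\otimes\C$, and trees of degree $1$ are called \emph{tripods}.

The bracket of two trees is the sum of all ways of gluing a leaf of one to a leaf of the other, weighted by the intersection number of the two labels.
The Johnson homomorphisms are equivariant injections $\tau\colon\M_j/\M_{j+1}\to D_j$ that take commutators to brackets, with suitable sign conventions \cite{MoritaDuke}; see \cite{MasInf} for the language of trees.
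Let $\mm_j\subset D_j\otimes\C$ be the span of the image.
By \cite{Johnson80}, $\mm_1=D_1\otimes\C=\Lambda^3H\otimes\C$.

Number the handles of $\Sigma$ from $0$ to $g-1$, and let $a_i,b_i$ be a symplectic basis of the homology $H_i$ of handle $i$.
A tree is \emph{multilinear} if its labels are basis vectors from distinct handles.

\begin{lemma}\label{le:caterpillar}
Let $X$ be a multilinear tree of degree $j$.
Mark the handles of two of its labels, and also $j-1$ handles not used by $X$.
Then $X$ is a linear combination of iterated brackets of $j$ multilinear tripods, each having two labels on marked handles.
In particular, $X\in\mm_j$ if $g\geq2j+1$.
\end{lemma}

\begin{proof}
Let $h,h'$ be the two labels.
By the Jacobi identity, $X$ is a combination of trees $\langle h,[c_1,[c_2,\dots,[c_j,h']\dots]]\rangle$.
Cut the $j-1$ inner edges of such a tree, and label the two halves of each by $a_s$ and $b_s$, using a new marked handle $s$ for each edge.
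Up to sign, the tree is the iterated bracket of the resulting tripods.
\end{proof}

\section{The main construction}\label{se:construction}

\subsection{Preliminary definitions}

We give a tensor product of filtered groups the total filtration, written $F^w$.
By Lemma~\ref{le:graded}, the sequence
\[0\to(J\otimes R)/F^{m+1}\to(J\otimes E)/F^{m+1}\to(J\otimes J)/F^{m+1}\to0\]
is exact, and it splits as a sequence of filtered abelian groups.
Let $Y$ and $Q$ be the quotients of the first two terms by the subgroup generated by the elements
\begin{equation}\label{eq:rel}
u\gamma\otimes r-u\otimes\gamma r\qquad(u\in J,\ \gamma\in\Gamma,\ r\in R).
\end{equation}
We obtain an exact sequence of $\Aut(\pi)$--modules
\begin{equation}\label{eq:Q}
0\to Y\to Q\to(J\otimes J)/F^{m+1}\to0,
\end{equation}
which still splits as a sequence of filtered abelian groups.

\begin{lemma}\label{le:Y}
The map $(r_x)\mapsto\sum_x(x-1)\otimes r_x$ is an isomorphism from $(\gamma_{n+1}/\gamma_m)^{2g}$ to $Y$.
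It identifies $F^{j+2}Y/F^{j+3}Y$ with $H\otimes L_{j+1}$ for $n\leq j\leq2n-1$.
In particular, $Q$ is free abelian.
\end{lemma}

\begin{proof}
For $j>n$, the groups $J^i\otimes R^j$ and $J\otimes R^{i+j-1}$ have the same image in $J\otimes_\Gamma R$.
Hence $Y=J\otimes_\Gamma(R/R^m)$, filtered by the second factor.
The right $\Z\pi$--module $I$ is free on the elements $x-1$, and $J$ is its quotient by a submodule of $I^{n+1}=\bigoplus_x(x-1)I^n$.
Since $I^n$ annihilates $R/R^m$, we get $Y=I\otimes_\pi(R/R^m)$, and the lemma follows.
\end{proof}

\subsection{The crossed homomorphism}

We use normalized bar chains, written as $C_j(\Gamma;M)=J^{\otimes j}\otimes M$, and similarly for $\pi$.
Thus $C_3(\Gamma)=C_2(\Gamma;J)$, and
\[\partial(u\otimes u'\otimes\xi)=-uu'\otimes\xi+u\otimes u'\xi.\]

\begin{definition}
Define $\delta\colon C_3(\Gamma)/B_3(\Gamma)\to Q$ as follows.
Lift a chain in $C_2(\Gamma;J)$ to $C_2(\Gamma;E)$, take its boundary in $J\otimes E$, and project to $Q$.
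Let $V_k$ be the image of $\delta$.
\end{definition}

Changing the lift changes the result by a sum of elements \eqref{eq:rel}, and a boundary lifts to a boundary.
So $\delta$ is well defined and equivariant.
In particular, $\M_n$ acts trivially on $V_k$.
The map $\delta$ is modelled on Day's extended differential \cite[\S5]{Day07}, and its domain is the infinite-rank range used in \cite{MasPtolemy}.

\begin{proposition}\label{pr:pure}
The map $\delta$ embeds $A$ in $Y$, with cokernel $\gamma_{n+2}/\gamma_{m+1}$.
The subgroups $A^j=A\cap F^{j+2}Q$ satisfy $A^n=A$, $A^{2n}=0$ and $A^j/A^{j+1}=D_j$ for $n\leq j\leq2n-1$.
\end{proposition}

\begin{proof}
Let $\beta\colon J\otimes_\Gamma R\to R$ be the multiplication map.
Since $E$ is free, the connecting map of \eqref{eq:magnus} is an isomorphism
\[A=H_2(\Gamma;J)\to H_1(\Gamma;R)=\ker\beta.\]
On $A$, the map $\delta$ is this isomorphism followed by the projection to $Y$.

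The map $\beta$ sends $F^w$ onto $R^w$ for $w\geq n+2$.
So it induces a surjection $\bar\beta\colon Y\to\gamma_{n+2}/\gamma_{m+1}$, and $\ker\beta$ maps onto $\ker\bar\beta$.
On graded pieces, $\bar\beta$ is the bracket $H\otimes L_{j+1}\to L_{j+2}$, which is onto.
Hence $\ker\bar\beta$ has graded pieces $D_n,\dots,D_{2n-1}$.
By Theorem~\ref{th:IO}, the map $A\to\ker\bar\beta$ is a surjection between free abelian groups of the same rank, so it is an isomorphism.
\end{proof}

The Fox derivatives $\partial\ell/\partial x$ lie in $I$, and $\ell-1=\sum_x(\partial\ell/\partial x)(x-1)$.
So we may take
\[C=\sum_x\frac{\partial\ell}{\partial x}\otimes(x-1)\in I\otimes I=C_2(\pi).\]

\begin{definition}
For $\phi\in\Mod$, let $\epsilon_k(\phi)$ be the image of $\phi C-C$ under $I\otimes I\to J\otimes E\to Q$.
\end{definition}

Clearly $\epsilon_k$ is a crossed homomorphism.

\subsection{Restriction to the $k$th Torelli group}

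\begin{proposition}\label{pr:restrict}
The map $\epsilon_k$ takes values in $V_k$ and agrees with $\tilde\tau$ on $\M_n$.
If $\phi\in\M_j$ with $j\geq n$, then $\tilde\tau(\phi)\in A^j$.
For $j\leq 2n-1$, its class in $D_j$ is $\tau(\phi)$, up to a universal sign.
\end{proposition}

\begin{proof}
The image of $D_\phi\in I^{\otimes3}$ in $J\otimes J\otimes E$ is a lift of its image $\overline D_\phi\in C_3(\Gamma)$.
Hence $\epsilon_k(\phi)=\delta(\overline D_\phi)$, which gives the first assertion.

For $\phi\in\M_j$, put $r_x=x^{-1}\phi(x)\in\gamma_{j+1}$.
Since $\phi$ acts trivially on $J$,
\[\epsilon_k(\phi)=\sum_x\frac{\partial\ell}{\partial x}\otimes x\,r_x\in F^{j+2}Y.\]
Modulo $F^3$ we have $C\equiv\pm\sum_i(a_i\otimes b_i-b_i\otimes a_i)$.
So the leading term of $\epsilon_k(\phi)$ is the element of $H\otimes L_{j+1}$ dual to the homomorphism $x\mapsto r_x$.
This is the definition of $\tau(\phi)$.
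\end{proof}

We ignore this sign from now on.
The proposition recovers Heap's theorem \cite{Heap} that $\ker\tilde\tau=\M_{2n}$.

\begin{proof}[Proof of Main Theorem~\ref{mt:upper}(1)]
By \eqref{eq:Q} and Proposition~\ref{pr:pure}, the group $Q/A$ is free abelian, and so is its subgroup $V_k/A$.
Also $Q$ is a quotient of $(I\otimes I)/F^{m+1}$, which has rank
\[\sum_{w=2}^m(w-1)(2g)^w\leq4n(2g)^m.\qedhere\]
\end{proof}

\subsection{Trading rank for a denominator}

\begin{lemma}\label{le:retraction}
There is an equivariant map $\rho\colon F^mQ\to A^{2n-1}$ that is multiplication by $2nm$ on $A^{2n-1}$.
\end{lemma}

\begin{proof}
The groups $Q$ and $A$ are defined, functorially, for every finitely generated free group.
The group $F^mQ$ is a natural quotient of
\[\mathcal P(H)=F^m(I\otimes I)/F^{m+1}=(H^{\otimes m})^{\oplus(m-1)},\]
so it is a functor of $H$.
It contains $A^{2n-1}=D_{2n-1}$ as a subfunctor with torsion-free quotient.
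We first extend the inclusion $D_{2n-1}\subset H^{\otimes m}$ to a natural map $\chi\colon F^mQ\to H^{\otimes m}$.

Take $H=\Z^m$, with basis $z_1,\dots,z_m$.
The coefficient of $z_1\otimes\dots\otimes z_m$ is a linear form on $D_{2n-1}$.
Extend it to an integral form on $F^mQ$ and pull it back to the multilinear part of $\mathcal P(\Z^m)$.
There is a natural map $\chi\colon\mathcal P(H)\to H^{\otimes m}$, given on each summand by an integer combination of permutations, whose coefficient of $z_1\otimes\dots\otimes z_m$ is this form.
By Schur--Weyl duality over $\Q$, a natural map from a subfunctor of $\mathcal P$ to $H^{\otimes m}$ is determined by this coefficient on the multilinear part.
Hence $\chi$ descends to $F^mQ$ and restricts to the inclusion on $D_{2n-1}$.

Now follow $\chi$ by the iterated bracket $H\otimes H^{\otimes2n}\to H\otimes L_{2n}$, and then by $h\otimes p\mapsto\langle h,p\rangle$.
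The first of these maps is multiplication by $2n$ on $H\otimes L_{2n}$, by the Dynkin--Specht--Wever lemma.
The second is multiplication by $m$ on $D_{2n-1}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:upper}(2)]
Put $N=2nm$, and let $Q'$ be the pushout of $F^mQ\subset Q$ along $\rho/N\colon F^mQ\to\frac1NA^{2n-1}$.
It is an extension of $Q/F^mQ$ by $\frac1NA^{2n-1}$, so it is free abelian.
It contains $A$, because $\rho/N$ is the identity on $A\cap F^mQ$.
There is an exact sequence
\[0\to\tfrac1NA^{2n-1}/A^{2n-1}\to Q'/A\to Q/(A+F^mQ)\to0.\]
The last group is an extension of $(J\otimes J)/F^m$ by $\gamma_{n+2}/\gamma_m$, so it is free abelian.
It is also a quotient of $(I\otimes I)/F^m$, so its rank is at most $4n(2g)^{2n}$.
The image of $V_k$ in $Q'$ is the required range.
\end{proof}

\section{Extensions of small excess}\label{se:small}

From now on $n\geq2$, and $g$ is large in terms of $n$.
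Let $(V,\epsilon)$ be an extension over $\C$.
We write $A$, $A^j$ and $H$ also for their complexifications, and $\Sp$ for $\Sp_{2g}(\C)$.
Passing to a submodule, we assume that $V$ is spanned by $A$ and the values of $\epsilon$.
Make $\tV=V\oplus\C e$ a $\Mod$--module by setting $\phi e=e+\epsilon(\phi)$.

\subsection{The Zariski closure}

\begin{lemma}\label{le:trivial}
The group $\M_n$ acts trivially on $V$, and $\M_{2n}$ acts trivially on $\tV$.
\end{lemma}

\begin{proof}
Let $\phi\in\M_n$ and $\psi\in\Mod$.
Then $\phi$ acts trivially on $A$, and the equivariance of $\tilde\tau$ gives
\[\epsilon(\phi)+\phi\,\epsilon(\psi)=\epsilon(\phi\psi)=\epsilon(\psi)+\psi\,\tilde\tau(\psi^{-1}\phi\psi)=\epsilon(\psi)+\epsilon(\phi).\]
So $\phi$ fixes $\epsilon(\psi)$.
The second assertion follows because $\tilde\tau$ vanishes on $\M_{2n}$.
\end{proof}

Let $\G$ be the Zariski closure of the image of $\Mod$ in $\GL(\tV)\times\Sp$.
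Let $\U_j$ be the closure of the image of $\M_j$.
The next proposition is a routine use of superrigidity, since the Torelli group acts through a nilpotent group.
For recent work on general representations of $\Mod$ of polynomially bounded dimension, see \cite{Dimensions}.

\begin{proposition}\label{pr:algebraic}
If $(\dim\tV)^2<2^{g-1}-1$, then $\U_1$ is unipotent and $\G/\U_1=\Sp$.
\end{proposition}

\begin{proof}
We first note that a nontrivial representation of $\Sp_{2g}(\Z)$ with finite image has dimension at least $2^{g-1}-1$.
Indeed, the elementary matrices in the last column of $\SL_g(\Z)\subset\Sp_{2g}(\Z)$ generate a group $\Z^{g-1}$ whose normal closure is $\Sp_{2g}(\Z)$.
So a nontrivial character of $\Z^{g-1}$ of finite order occurs, and its $\SL_{g-1}(\Z)$--orbit has at least $2^{g-1}-1$ elements.
In particular, $\Sp_{2g}(\Z)$ acts trivially on any set with fewer elements than this.

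Let $W$ be a composition factor of $\tV$.
By Clifford's theorem, $W$ is a sum of irreducible representations $\varrho$ of $\M_1$.
Their isomorphism classes are permuted by $\Sp_{2g}(\Z)$, so each is fixed.
The group $\varrho(\M_1)$ is nilpotent by Lemma~\ref{le:trivial}.
Suppose that it is not abelian.
Commutation with a noncentral element of its second centre then defines a nontrivial character $\chi$ of $\M_1$ with $\varrho\otimes\chi\cong\varrho$.
There are at most $(\dim\varrho)^2$ such characters, so $\chi$ is $\Mod$--invariant.
This contradicts Johnson's theorem that $[\Mod,\M_1]=\M_1$ \cite{Johnson79}.
So $\varrho$ is an invariant character, and it is trivial for the same reason.
Thus $\U_1$ is unipotent.

The group $\Sp_{2g}(\Z)$ has Zariski dense image in $\G/\U_1$.
By superrigidity, each of its finite-dimensional complex representations agrees with an algebraic representation of $\Sp$ on a subgroup of finite index \cite[Chapter VIII]{Margulis}.
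Hence $\G/\U_1=\Sp\times\Phi$, where $\Phi$ is a finite quotient of $\Sp_{2g}(\Z)$.
The group $\Phi$ acts faithfully on the sum of the composition factors of $\tV$, because unipotent elements of $\G$ lie in its identity component.
By the first paragraph, $\Phi$ is trivial.
\end{proof}

Suppose that this conclusion holds, and choose a Levi subgroup $\Sp\subset\G$.
Let $\uu_j$ be the Lie algebra of $\U_j$.
The assignment $\tau(\phi)\mapsto\log\phi$ defines an equivariant surjection of graded Lie algebras $\bigoplus\mm_j\to\bigoplus\uu_j/\uu_{j+1}$.
Lift it to $\Sp$--equivariant linear maps $\mm_j\to\uu_j$, written $X\mapsto\hat X$.
Lemma~\ref{le:trivial} and Proposition~\ref{pr:restrict} give
\begin{gather}
\uu_1\tV\subset V,\qquad\uu_nV=0,\qquad\uu_{2n}=0,\label{eq:kill}\\
\hat Xe\in A^j\text{ has class $X$ in }A^j/A^{j+1}\qquad(X\in\mm_j,\ n\leq j<2n).\label{eq:value}
\end{gather}
Both statements remain true if we add an element of $V$ to $e$.

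\subsection{A vanishing lemma}

Let $\varpi_i$ be the weight of $a_i$ under the diagonal torus of $\Sp$.
The \emph{length} of a weight $\mu=\sum\mu_i\varpi_i$ is $\sum|\mu_i|$.
The length of an irreducible $\Sp$--module is the length of its highest weight.
An irreducible module of length $b$ embeds in the traceless tensors in $H^{\otimes b}$, so all of its weights have length at most $b$.
If $b'\leq\min(b,g)$ and $b'\equiv b\pmod 2$, then every sum of $b'$ distinct $\varpi_i$ is one of its weights.

\begin{definition}
The extension is \emph{small} if the conclusion of Proposition~\ref{pr:algebraic} holds and every irreducible $\Sp$--summand of $V/A$ has length at most $2n$.
\end{definition}

\begin{lemma}\label{le:small}
For large $g$, every extension of excess less than $2^m\binom gm$ is small.
\end{lemma}

\begin{proof}
We have $\dim\tV=O(g^m)$, so Proposition~\ref{pr:algebraic} applies.
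A summand of length at least $m$ has a weight that is a sum of $m$ or $m+1$ distinct $\varpi_i$.
The Weyl orbit of this weight has at least $2^m\binom gm$ elements.
\end{proof}

Since $A^j/A^{j+1}\subset H^{\otimes(j+2)}$, all weights of $\tV$ in a small extension have length at most $m$.
Moreover, the summands of length $m$ lie in $A^{2n-1}$.
Both lower bounds rest on the following consequence.

\begin{lemma}\label{le:vanish}
Suppose that the extension is small.
Let $X$ be a multilinear tree of degree $n-1$, and let $w\in V$ be a weight vector.
Suppose that the sum $\mu$ of the weights of $X$ and $w$ has length $m$, and that two labels of $X$ lie on handles $i$ with $\mu_i=0$.
Then $\hat Xw=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:caterpillar} to these two labels, choosing all marked handles outside the support of $\mu$.
By \eqref{eq:kill}, the action of $\hat X$ on $V$ depends only on its class modulo $\uu_n$.
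So $\hat Xw$ is a linear combination of vectors $\hat y_1\hat y_2\cdots\hat y_{n-1}w$ of weight $\mu$, where each $y_s$ is a multilinear tripod with two labels outside the support of $\mu$.
Subtracting the weight of $y_1$ from $\mu$ gives a weight of length at least $m+2-1$.
Hence $\hat y_2\cdots\hat y_{n-1}w=0$.
\end{proof}

\section{The lower bounds}\label{se:lower}

For a set $S$ of handles, let $\Lie(S)$ be the multilinear part of the free Lie algebra on the $a_i$ with $i\in S$.
It has dimension $(|S|-1)!$.

\subsection{Arbitrary extensions}

\begin{proposition}\label{pr:weight}
In a small extension, the weight $\mu=\varpi_1+\dots+\varpi_{2n}$ has multiplicity at least $(2n)!/(2n^2)$ in $V/A$.
\end{proposition}

\begin{proof}
Choose $e$ to be $\Sp$--invariant.
Let $S$ run over the $n$--element subsets of $\{1,\dots,2n\}$ that contain $1$, and let $S'$ be the complement of $S$.
The space $Z=\bigoplus_S\Lie(S)\otimes\Lie(S')$ has dimension
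\[\binom{2n-1}{n-1}\bigl((n-1)!\bigr)^2=\frac{(2n)!}{2n^2}.\]
For $p\in\Lie(S)$ and $q\in\Lie(S')$, put $X=\langle a_0,p\rangle$ and $X'=\langle b_0,q\rangle$.
Then $[X,X']=\pm\langle p,q\rangle$, with a fixed sign.
Define a linear map $z\colon Z\to V_\mu$ by
\[z(p\otimes q)=\hat X\hat X'e.\]
We will show that $z$ is injective modulo $A$.

For $1\leq i\leq2n$, let $y_i=\langle b_i,[a_{2n+1},a_{2n+2}]\rangle$.
We claim that
\begin{equation}\label{eq:test}
\hat y_i\,z(p\otimes q)=
\begin{cases}
0&\text{if }i\in S,\\
[y_i,[X,X']]\in A^{2n-1}&\text{if }i\in S'.
\end{cases}
\end{equation}
Since $[\hat y_i,\hat X]\in\uu_n$ annihilates $V$, the left side equals $\hat X(\hat y_i\hat X'e)$.
Its weight has length $m$ and vanishes on the handles $0$ and $i$.
If $i\in S$, then $X$ has labels on both of these handles, and Lemma~\ref{le:vanish} gives $0$.
If $i\in S'$, the same argument gives $\hat y_i\hat X'\hat Xe=0$.
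Since $[\hat X,\hat X']\in\uu_{2n-2}\subset\uu_n$, we then have
\[\hat y_i\hat X\hat X'e=\hat y_i[\hat X,\hat X']e=[\hat y_i,[\hat X,\hat X']]e.\]
Now \eqref{eq:value} proves the claim.

Suppose that $z(\xi)\in A$, where $\xi=\sum_S\xi_S$.
Let $T^S$ be the image of $\xi_S$ under $p\otimes q\mapsto[X,X']$.
Among $D_n,\dots,D_{2n-1}$, the weight $\mu$ occurs only in $D_{2n-2}$, where its weight space is spanned by multilinear trees.
By Lemma~\ref{le:caterpillar} and \eqref{eq:value}, we have $z(\xi)=\hat Te$ for some $T\in\mm_{2n-2}$ of weight $\mu$.
Then $\hat y_iz(\xi)=[y_i,T]$.

Any element $T$ of this weight space is $\langle a_i,T_i\rangle$ for a unique multilinear Lie element $T_i$ in the other letters.
We have $[y_i,T]=\pm\langle[a_{2n+1},a_{2n+2}],T_i\rangle$, so bracketing with $y_i$ is injective.
Thus \eqref{eq:test} gives
\[\sum_{S\not\ni i}T^S=T\qquad\text{for all }i.\]
Taking $i=1$ shows that $T=0$.

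Induction on the degree of $q$, using the Jacobi identity, shows that
\[\sum_{i\in S'}[a_i,\langle p,q\rangle_i]=[q,p].\]
So if we apply $T\mapsto[a_i,T_i]$ to the $i$th equation and sum over $i$, we find that $\xi$ lies in the kernel of $p\otimes q\mapsto qp-pq$.
This map is injective on $Z$: the words in $pq$ have $a_1$ in their first half, and the words in $qp$ do not.
Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:lower}(1)]
We may complexify.
For large $g$ the stated bound is less than $2^m\binom gm$, so by Lemma~\ref{le:small} we may assume that the extension is small.
The Weyl orbit of $\mu$ has $2^{2n}\binom g{2n}$ elements, and
\[2^{2n}\binom g{2n}\frac{(2n)!}{2n^2}=\frac{2g(2g-2)\cdots(2g-4n+2)}{2n^2}.\qedhere\]
\end{proof}

\subsection{Extensions with odd denominator}

We need a second consequence of Lemma~\ref{le:vanish}.
From now on, $\mu=\varpi_0+\varpi_1+\dots+\varpi_{2n}$, and $\Pi$ is the projection of $\tV$ to its weight space of weight $\mu$.
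In a small extension this weight space lies in $A^{2n-1}$.
We identify it with $\Lie(\{1,\dots,2n\})$ by $\langle a_0,p\rangle\leftrightarrow p$.

\begin{lemma}\label{le:contract}
Suppose that the extension is small.
Let $W\subset V$ be an irreducible $\Sp$--submodule of length $b$.
Let $X_1,\dots,X_r\in\mm_{n-1}$, where $r\geq2$, involve only the letters $a_i$.
If $\Pi\hat X_1\cdots\hat X_rW\neq0$, then $r=2$ and $b\leq3$.
\end{lemma}

\begin{proof}
Embed $W$ in the traceless tensors in $H^{\otimes b}$.
Choose equivariant projections $H^{\otimes(n+1)}\to\mm_{n-1}$ and $H^{\otimes b}\to W$.
Compose them with the action on $V$, and then project to the summands of length $m$, which lie in $A^{2n-1}\subset H^{\otimes m}$.
This gives an equivariant map
\[(H^{\otimes(n+1)})^{\otimes r}\otimes H^{\otimes b}\to H^{\otimes m}.\]
We refer to the first $r$ groups of tensor slots as \emph{tree blocks}.
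Let $\Psi$ be this map followed by the substitution $b_i\mapsto0$ for all $i$.

By the first fundamental theorem of invariant theory for $\Sp$, an equivariant map is a linear combination of compositions of contractions, permutations and insertions of the symplectic form.
The substitution kills the insertions.
So $\Psi$ is a sum over sets $P$ of $\kappa$ disjoint pairs of slots, where
\begin{equation}\label{eq:count}
r(n+1)+b-2\kappa=m.
\end{equation}
The term for $P$ contracts these pairs, applies an element $c_P$ of the group algebra $\C[S_m]$, and makes the substitution.
Only those $P$ whose pairs all join a tree block to $H^{\otimes b}$ contribute on $X_1\otimes\dots\otimes X_r\otimes W$.
For these, $\kappa\leq b\leq m$.

Suppose that such a $P$ meets some tree block twice.
Evaluate $\Psi$ on a pure tensor with $a_s,b_s$ in the two slots of each pair and $a_s$ in each remaining slot, using a different handle $s$ each time.
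Only the term for $P$ survives, and it vanishes only if $c_P=0$.
On the other hand, each tree block projects to a combination of multilinear trees with the given labels.
The corresponding operators commute on $V$, since $[\uu_{n-1},\uu_{n-1}]\subset\uu_n$.
So we may apply last the block that $P$ meets twice, and Lemma~\ref{le:vanish} shows that the result is $0$.
Thus $c_P=0$.

It follows that $\kappa\leq\min(r,b)$ for any contributing $P$.
Now \eqref{eq:count} gives $2n+1\geq rn$, so $r=2$.
It then gives $b=2\kappa-1\leq3$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:lower}(2)]
Let $V_\Z$ be an extension with odd denominator.
We may assume that it is generated by $H_3(\Gamma;\Z)$ and the values of $\epsilon$.
By Lemma~\ref{le:small}, it is enough to derive a contradiction from the assumption that $V=V_\Z\otimes\C$ is small.
Let $K=\Z_{(2)}$, and use a subscript $K$ for the $K$--span of an integral lattice.
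By hypothesis, $\tV_K\cap A=A_K$.

Picture $\Sigma$ as a disk with $g$ one-holed tori attached in a row, identified with each other by translations.

\medskip
\noindent\emph{Step 1: the projection $\Pi$ is integral.}
Choose a mapping class of the one-holed torus that acts on homology with order $3$, and let $t_i$ be its copy on handle $i$.
The $t_i$ commute, and $t_i^3\in\M_1$ acts unipotently.
Put
\[\theta_i=t_i(t_i^3)^{-1/3}\in\G.\]
These elements preserve $\tV_K$, because the binomial coefficients $\binom{-1/3}{j}$ lie in $\Z[1/3]$.
They generate a group $\Theta\cong(\Z/3)^g$.
Choose the Levi subgroup so that it contains $\Theta$.
Replace $e$ by its average over $\Theta$, which lies in $e+V_K$.

The operator $\prod_{i=0}^{2n}\frac13(2-\theta_i-\theta_i^2)$ preserves $\tV_K$.
On tensors, it kills every pure tensor of basis vectors that misses one of the handles $0,\dots,2n$.
So it kills the summands of length at most $2n$, and it maps $\tV_K$ into $A^{2n-1}_K$.
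On $H^{\otimes m}$, it projects to the tensors with one letter from each of these handles, so precomposing $\Pi$ with it does not change $\Pi$.
Therefore $\Pi(\tV_K)$ consists of Lie elements with coefficients in $K$.

\medskip
\noindent\emph{Step 2: two pure braids.}
Let $\alpha_i$ be corresponding simple closed curves in the handles, with classes $a_i$.
Join one side of $\alpha_0$ to $\alpha_1,\dots,\alpha_{2n}$ by disjoint arcs that run in front of the intervening handles and enter each handle in the same way.
A neighbourhood of the curves and arcs is a disk with $2n+1$ holes.
This gives Oda's map from the pure braid group to $\Mod$.
It sends the $j$th term of the lower central series into $\M_{j-1}$ for $j\geq2$.
The Johnson homomorphism of the image of a braid in this term is, up to sign, the Milnor invariant $\sum_ia_i\otimes\lambda_i$, where $\lambda_i\in L_j$ is the leading term of the $i$th longitude \cite{Levine,GH}.

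Let $\phi_i$ be the image of the generator that links holes $0$ and $i$.
Consider a commutator in distinct $\phi_i$, with corresponding Lie monomial $p$ in the $a_i$.
Its Milnor invariant has $\lambda_0=\pm p$, and it is multilinear because deleting any strand involved makes the braid trivial.
So this invariant is $\pm\langle a_0,p\rangle$.

Let $f$ be an iterated commutator of $\phi_1,\dots,\phi_n$, with Lie monomial $p$.
Let $f'$ be the same commutator of $\phi_{n+1},\dots,\phi_{2n}$, with Lie monomial $q$.
Then $f,f'\in\M_{n-1}$ and $[f,f']\in\M_{2n-1}$, and
\[X:=\tau(f)=\pm\langle a_0,p\rangle,\quad X':=\tau(f')=\pm\langle a_0,q\rangle,\quad\tau([f,f'])=\pm\langle a_0,[p,q]\rangle.\]
Put
\[t=\Pi(f-1)(f'-1)e,\qquad t'=\Pi(f'-1)(f-1)e.\]
By Step 1 these are Lie elements over $K$.
Since $f'fe\in e+V$, we have
\begin{equation}\label{eq:difference}
t-t'=\Pi([f,f']-1)f'fe=\Pi\tilde\tau([f,f'])=\pm[p,q].
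\end{equation}

\medskip
\noindent\emph{Step 3: a symmetry.}
Let $\sigma$ be the involution in the Levi subgroup that exchanges $a_i,b_i$ with $a_{n+i},b_{n+i}$ for $1\leq i\leq n$.
We show that $\sigma t=t'$.

Let $s\in\Mod$ exchange these two blocks of handles by sliding the first in front of the second.
Then $sfs^{-1}=f'$, and $s$ permutes the $\theta_i$ in the same way as $\sigma$.
So $\sigma^{-1}s\in\U_1$ centralizes $\Theta$.
Since $\theta_i$ fixes no nonzero vector in $H_i$, we have
\begin{equation}\label{eq:invariants}
H^\Theta=0,\qquad(H^{\otimes b})^\Theta\subset\textstyle\bigoplus_iH_i^{\otimes b}\quad(b=2,3).
\end{equation}
In particular $(\Lambda^3H)^\Theta=0$, and hence $\sigma^{-1}s\in\U_2$.
It follows that $\sigma f\sigma^{-1}\equiv f'$ and $\sigma f'\sigma^{-1}\equiv f$ modulo $\U_{n+1}$.

By \eqref{eq:kill}, an element $u\in\U_{n+1}$ commutes with $f$ and $f'$, and $(u-1)(f-1)=(u-1)(f'-1)=0$.
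So changing $f$ or $f'$ by $u$ does not change $(f'-1)(f-1)$.
As $\sigma$ commutes with $\Pi$, we obtain
\[\sigma t-t'=\Pi(f'-1)(f-1)(\sigma e-e).\]
Write $e=e_0+v$, where $e_0$ is $\Sp$--invariant and $v\in V^\Theta$.
Then $\sigma e-e=\sigma v-v$.
On $V$, the elements $f$ and $f'$ act as $\exp\hat X$ and $\exp\hat X'$.
By Lemma~\ref{le:contract},
\[\sigma t-t'=\Pi\hat X'\hat X(\sigma v_3-v_3),\]
where $v_3$ is the component of $v$ in the summands of length at most $3$.
The operator $\hat X'\hat X$ has weight $\mu+\varpi_0$, so only the component of $v_3$ of weight $-\varpi_0$ matters.
By \eqref{eq:invariants}, this component lies in a sum of copies of $H_0^{\otimes3}$, so it is fixed by $\sigma$.
Hence $\sigma t=t'$.

\medskip
\noindent\emph{Step 4: the contradiction.}
We have $q=\sigma p$, so \eqref{eq:difference} now reads $(1-\sigma)t=\pm(1-\sigma)(pq)$.
The involution $\sigma$ permutes the multilinear words freely.
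Therefore
\[t=\pm pq+(1+\sigma)w\]
for some tensor $w$ with coefficients in $K$.
Substitute $a_i$ for $a_{n+i}$ for $1\leq i\leq n$, and reduce modulo $2$.
The left side becomes a Lie element, and the right side becomes $p^2$.
But $p$ is a nonzero Lie element over $\mathbb F_2$, so $p^2$ is not a Lie element, by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\section{Final remarks}

Our bounds are asymptotic in $g$, and three finer questions remain open.

First, Main Corollary~\ref{mc} gives only the leading term of the least excess over $\R$.
We have not determined its exact value.
The lower order terms may depend on the cokernels of the Johnson homomorphisms.

Second, for extensions with denominator $1$ we have found the order of the least excess, but not its leading coefficient.

Third, fix $k\geq3$ and consider extensions of excess $O(g^{2k-2})$.
We have shown that their denominators are even for large $g$, and that a divisor of $(2k-2)(2k-1)$ can be achieved.
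It is natural to ask whether the least denominator is $2k-2$, which would agree with Morita's factor $\frac12$ for $k=2$.

\end{document}
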